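\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\shp}{\#\textup{P}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\IS}{\#\textup{IS}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title{A Dichotomy for the Tutte Polynomial on\\ Graphs of Bounded Clique-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Tutte polynomial $T(G;x,y)$ unifies many counting problems on graphs. It is $\shp$-hard to evaluate at almost every point, but it can be computed in polynomial time when the treewidth is bounded. For bounded clique-width, Gim\'enez, Hlin\v{e}n\'y and Noy gave a subexponential algorithm in 2006 and left open whether the problem is polynomial or $\shp$-hard.

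We show that it is $\shp$-hard, already on threshold graphs, and we classify all algebraic points $(x,y)$. If $y$ is zero or a root of unity, or if $(x-1)(y-1)$ is a positive integer, then evaluation takes polynomial time on every class of bounded clique-width. At every other point it is $\shp$-hard on threshold graphs. In particular, counting the connected spanning subgraphs of a threshold graph is $\shp$-complete, whereas forests can be counted in polynomial time whenever the clique-width is bounded.

The reduction resembles the scheme that Fung et al.\ used to count models of dependency quantified Boolean formulas: many variables are stored in one object under different indices, and constraints are enforced by cancellation along a chain.
\end{abstract}

\section{Introduction}

Counting problems that are intractable in general often become easy on inputs with a simple recursive structure. The Tutte polynomial $T(G;x,y)$ is a standard test of how far this principle reaches. Its values count spanning trees, forests, connected spanning subgraphs, colourings and flows, and they include the Potts partition function and the all-terminal reliability of a network. With eight exceptions, evaluating it is $\shp$-hard at every algebraic point off the hyperbola $(x-1)(y-1)=1$ \citep{JVW90}. On graphs of bounded treewidth, the whole polynomial can be computed in polynomial time \citep{And98,Nob98}.

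Graphs of bounded treewidth are sparse, and the usual replacement for dense graphs is \emph{clique-width} \citep{CO00}. The chromatic polynomial, which is the line $y=0$, remains tractable when the clique-width is bounded \citep{MRAG06}. For the whole Tutte polynomial, \citet{GHN06} gave an algorithm with running time $\exp(O(n^{1-1/(k+2)}))$ for clique-width $k$, and $\exp(O(n^{2/3}))$ for cographs, the graphs of clique-width at most two. They left open whether the problem is solvable in polynomial time or is $\shp$-hard. We are not aware of a later answer, even for cographs.

In this paper, we answer the question at every algebraic point. Let $q=(x-1)(y-1)$. Evaluation takes polynomial time on every class of bounded clique-width if $y=0$, if $y$ is a root of unity, or if $q$ is a positive integer (Theorem~\ref{thm:easy}). In all other cases it is $\shp$-hard on \emph{threshold graphs} (Theorem~\ref{thm:hard}). These are the graphs built by repeatedly adding an isolated or a dominating vertex. They are cographs, and they are also split graphs, interval graphs and permutation graphs.

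A threshold graph leaves no room for ordinary gadgets, since any two of its vertices have comparable neighbourhoods. Stretching and thickening edges, the usual tools for the Tutte polynomial, lead out of the class. \citet{FCJST26} meet a similar lack of expressive power when they prove that model counting is $\#$EXP-complete for dependency quantified Boolean formulas with two existential variables. Their reduction, which builds on \citet{BDGH25}, rests on two ideas. First, unwanted solutions need not be excluded: one can carry a small state along a chain of gadgets and let them cancel in a difference of counts. Second, many Boolean functions can be stored in a single one, each under its own index.

Our reduction resembles theirs in both respects. Our chain is the clique of the threshold graph, and our state is a single number that the vertices outside the clique can read. Each Boolean variable is stored in the sizes of the colour classes, with a range of sizes as its index. Each constraint is a difference of two unconstrained products. The main new step is to show that an oracle for one fixed point lets us apply a different polynomial to the state at every position of the chain.

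As an application, all-terminal reliability is $\shp$-hard on threshold graphs for every fixed rational failure probability strictly between $0$ and $1$. We also obtain a hardness result for first-order model counting with a connectivity axiom. On the algorithmic side, the most interesting case is the line $y=1$. We count forests in polynomial time on graphs of bounded clique-width, where the best bound we know of was the subexponential one above.

\paragraph{Related work.}
The closest work is that of \citet{GHN06} and \citet{MRAG06}. Our algorithms for $y\neq 1$ are routine dynamic programs of the kind used there, and the case $y=0$ is due to the latter authors. Our algorithm for $y=1$ starts from the fermionic formula for forests of \citet{CJSSS04}. Determinants were used to handle connectivity in decomposition algorithms by \citet{BCKN15}.

Interpolation in counting reductions goes back to \citet{Val79}. Tuning the sizes of gadgets modulo many small primes is the method of \citet{BW91}. Recovering an exact count from a gadget of growing size is also the theme of \citet{ASS26}, and \citet{LM26} reduce from independent sets to other counting problems on ordered graphs.

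\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Let $\bbN=\{0,1,\ldots\}$ and $[n]=\{1,\ldots,n\}$. We write $(Q)_\ell=Q(Q-1)\cdots(Q-\ell+1)$ and put $0^0=1$. A partition $\pi$ of a set has $|\pi|$ nonempty blocks. Words over $\bbN$ are written with a bar, and $|\bar w|_r$ is the number of occurrences of the letter $r$ in $\bar w$. Graphs are finite, simple and nonempty.

Hardness is under polynomial-time Turing reductions. Computing the number $\IS(H)$ of independent sets of a graph $H$ is $\shp$-complete \citep{Val79,PB83}.

\paragraph{The Tutte polynomial.}
For $G=(V,E)$ and $A\subseteq E$, let $\kappa(A)$ be the number of components of $(V,A)$. Then
\[
T(G;x,y)=\sum_{A\subseteq E}(x-1)^{\kappa(A)-\kappa(E)}\,(y-1)^{\kappa(A)+|A|-|V|}.
\]
It is multiplicative over components, so we only consider connected graphs. Throughout, we put
\[
q=(x-1)(y-1),\qquad Q=q-1,\qquad Z(G)=(y-1)^{|V|-1}\,T(G;x,y).
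\]
Thus $Z(G)=\sum_A q^{\kappa(A)-1}(y-1)^{|A|}$. For $y\ne1$, computing $Z(G)$ and computing $T(G;x,y)$ are equivalent.

When $q$ is a positive integer, $qZ(G)$ is the sum, over all maps $V\to[q]$, of $y$ raised to the number of monochromatic edges \citep{FK72}. Grouping the maps by their colour classes gives
\begin{equation}\label{eq:partition}
Z(G)=\sum_{\pi}(Q)_{|\pi|-1}\;y^{e(\pi)},
\end{equation}
where $\pi$ ranges over the partitions of $V$ and $e(\pi)$ is the number of edges inside blocks. Both sides are polynomials in $q$ and $y$, so Eq.~\eqref{eq:partition} holds for all $q$.

\paragraph{Threshold graphs.}
A graph is a threshold graph if and only if its vertices split into a clique $C$ and an independent set whose neighbourhoods form a chain under inclusion \citep{MP95}. We call the vertices of the independent set \emph{probes}, and write $\Gamma(w)$ for the neighbourhood of a probe $w$. Once $C$ is coloured, the probes can be coloured independently. The argument for Eq.~\eqref{eq:partition} therefore gives, for a connected threshold graph with $C\neq\emptyset$,
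\begin{equation}\label{eq:threshold}
Z(G)=\sum_{\pi}(Q)_{|\pi|-1}\prod_{B\in\pi}y^{\binom{|B|}{2}}\;
\prod_{w}\Big(q+\sum_{B\in\pi}\big(y^{|B\cap\Gamma(w)|}-1\big)\Big),
\end{equation}
where $\pi$ now ranges over the partitions of $C$ and $w$ over the probes.

\paragraph{Clique-width.}
A \emph{$k$-decomposition} of $G$ is a rooted binary tree whose leaves are the vertices of $G$, with the following property. For every node, the set $X$ of leaves below it falls into at most $k$ \emph{classes}, where two vertices are in the same class if they have the same neighbours outside $X$. We identify the node with $X$. If $Y$ and $Y'$ are the children of $X$, then each class of $Y$ or $Y'$ lies inside a class of $X$. Moreover, between a class of $Y$ and a class of $Y'$, either all edges are present or none is.

The parse tree of a clique-width expression with $k$ labels gives a $k$-decomposition. For fixed $k$, an expression with at most $2^{3k+2}-1$ labels can be found in polynomial time for every graph of clique-width at most $k$ \citep{OS06}. This is all that we need to know about clique-width.

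\paragraph{Algebraic numbers.}
The point $(x,y)$ is fixed, and we compute in the number field $\bbK=\mathbb{Q}(x,y)$. We fix an algebraic integer $\vartheta$ that generates $\bbK$, and represent elements by their rational coordinates in the basis $1,\vartheta,\vartheta^2,\ldots$.

Suppose that $y$ is neither zero nor a root of unity. Then $\bbK$ has an absolute value $\nm{\cdot}$ with
\[
\theta:=\nm{y}>1.
\]
If $y$ is not an algebraic integer, we take the absolute value of a suitable prime ideal. Otherwise Kronecker's theorem provides a complex embedding under which $y$ has modulus greater than $1$. In both cases the triangle inequality holds, $\nm{k}\le k$ for $k\in\bbN$, and an element of bit size $b$ has absolute value at most $2^{O(b)}$. The following standard fact is proved in the appendix.

\begin{lemma}\label{lem:round}
There is a constant $c$ with the following property. Let $\alpha=F(Q,y)$, where $F$ is an integer polynomial of degree at most $b\geq1$ whose coefficients have moduli summing to at most $2^b$. Given $b$ in unary and $\tilde\alpha\in\bbK$ with $\nm{\alpha-\tilde\alpha}\le2^{-cb}$, one can compute $\alpha$ in polynomial time.
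\end{lemma}

\section{Complexity of the Tutte Polynomial on Threshold Graphs}\label{sec:hard}

In this section, we assume that $y$ is neither zero nor a root of unity and that $q$ is not a positive integer. Hence the powers of $y$ are distinct, and $(Q)_\ell\ne0$ for every $\ell$. The \emph{oracle} returns $T(G;x,y)$ for connected threshold graphs $G$.

We first introduce an intermediate problem. Let $\pi$ be a partition of $[n]$. The \emph{rank} $r_i$ of $i$ is the number of smaller elements in its block. Define the \emph{state} after $i$ steps and the \emph{weight} of $\pi$ by
\[
s_i(\pi)=y^{r_1}+\cdots+y^{r_i},\qquad
\omega(\pi)=(Q)_{|\pi|}\;y^{r_1+\cdots+r_n}.
\]
The ranks within a block $B$ are $0,\ldots,|B|-1$. Therefore
\begin{equation}\label{eq:state}
\sum_{B\in\pi}\big(y^{|B\cap[i]|}-1\big)=(y-1)\,s_i(\pi)
\qquad\text{and}\qquad
\sum_{B\in\pi}\binom{|B|}{2}=r_1+\cdots+r_n .
\end{equation}
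The \emph{chain sum} of polynomials $f_1,\ldots,f_n\in\bbK[X]$ is
\[
S(f_1,\ldots,f_n)=\sum_{\pi}\omega(\pi)\prod_{i=1}^n f_i\big(s_i(\pi)\big).
\]
We will show that the oracle computes chain sums, and then that chain sums count independent sets.

By Eq.~\eqref{eq:threshold} and Eq.~\eqref{eq:state}, a probe reads the state at one position, but always through the same linear polynomial. The first lemma adds an adjustable shift to each reading.

\begin{lemma}\label{lem:shift}
Given $n$ and integers $1\le i_1\le\cdots\le i_m\le n$ and $1\le j_1\le\cdots\le j_m$ in unary, one can compute the polynomial
\[
P(U)=\sum_{\pi}\omega(\pi)\prod_{w=1}^m\Big(Q+(y-1)\,s_{i_w}(\pi)+U^{j_w}\Big)\ \in\ \bbK[U]
\]
in polynomial time with the oracle. Here $\pi$ ranges over the partitions of $[n]$.
\end{lemma}

\begin{proof}
Put $D=j_1+\cdots+j_m$, $L=D+1$ and $d=4(n+2m+1)$. For an integer $M>2d$, define a graph $G_M$ as follows. Its clique consists of $[n]$ and $L$ groups of $M$ further vertices, called \emph{anchors}, so it has $N=LM+n$ vertices. There are $m$ probes, and probe $w$ is adjacent to $[i_w]$ and to the first $j_w$ groups. These neighbourhoods are nonempty and nested, so $G_M$ is a connected threshold graph. The oracle gives us
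\[
Y(M)=y^{-\binom{LM}{2}}\,Z(G_M).
\]
We expand $Y(M)$ by Eq.~\eqref{eq:threshold}. Call a partition of the clique \emph{near} if one of its blocks contains all but at most $d$ anchors, and \emph{far} otherwise. Since $LM>2d$, a near partition has exactly one such block, its \emph{main block}.

\smallskip\noindent\emph{Near partitions.}
Suppose that $\delta_j$ anchors of group $j$ lie outside the main block, and let $\delta=\sum_j\delta_j\le d$. There are $\prod_j\binom{M}{\delta_j}$ ways to choose these anchors, and the choice does not affect the sum over the remaining data. These data are the set $A\subseteq[n]$ of elements in the main block, and a partition $\pi'$ of the $\delta+n-|A|$ vertices outside it. Their range does not depend on $M$.

Put $a=|A|-\delta$ and $U=y^M$. The main block has $LM+a$ vertices, and
$\binom{LM+a}{2}=\binom{LM}{2}+aLM+a(a-1)/2$. So the partition contributes to $Y(M)$ the term
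\begin{equation}\label{eq:near}
U^{aL}\,y^{a(a-1)/2}\,(Q)_{|\pi'|}\prod_{B\in\pi'}y^{\binom{|B|}{2}}
\prod_{w=1}^m\Big(Q+\sum_{B\in\pi'}\big(y^{|B\cap\Gamma(w)|}-1\big)+y^{a_w}U^{j_w}\Big),
\end{equation}
where $a_w=|A\cap[i_w]|-(\delta_1+\cdots+\delta_{j_w})$. This term depends on $M$ only through $U$. Hence the near partitions together contribute
\[
\sum_{e=-Ld}^{Ln+D}P_e(M)\,y^{eM},
\]
where each $P_e$ is a polynomial over $\bbK$ of degree at most $d$ that does not depend on $M$.

The polynomial $\prod_j\binom{M}{\delta_j}$ vanishes at $M=0$ unless $\delta=0$. So only terms with $\delta=0$ contribute to $P_e(0)$. Among these, the terms with $A\ne\emptyset$ involve only powers $U^e$ with $e\ge L>D$. By Eq.~\eqref{eq:state}, the terms with $A=\emptyset$ add up to $P(U)$, which has degree at most $D$. Therefore
\begin{equation}\label{eq:coeff}
P(U)=\sum_{e=0}^{D}P_e(0)\,U^e .
\end{equation}

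\smallskip\noindent\emph{Far partitions.}
The largest block of a far partition $\pi$ has size $N-j$ for some $j>d$. For given $j$ there are at most $N^{2j}$ such partitions, and each satisfies
\[
\nm{(Q)_{|\pi|-1}}\le(\nm{Q}+N)^j,\qquad
\sum_{B\in\pi}\binom{|B|}{2}\le\frac{N(N-j-1)}2=\binom N2-\frac{Nj}{2}.
\]
Once $N$ exceeds a constant that depends only on $(x,y)$, we have $N^2(\nm{Q}+N)\le\frac12\theta^{N/4}$, and the factor of each probe has absolute value at most $\nm{q}+N+N\theta^N\le\theta^{2N}$. Also, $\binom N2-\binom{LM}2\le nN$. The contribution $\varepsilon(M)$ of the far partitions to $Y(M)$ thus satisfies
\[
\nm{\varepsilon(M)}\ \le\ \theta^{(n+2m)N}\sum_{j>d}\big(\tfrac12\theta^{-N/4}\big)^j
\ \le\ \theta^{(n+2m-d/4)N}\ =\ \theta^{-N}\ \le\ \theta^{-M}.
\]

\smallskip\noindent\emph{Recovering the coefficients.}
Let $M_0$ be large, and write $y^{eM_0}P_e(M_0+X)=\sum_{b=0}^d c_{e,b}X^b$. There are $R=(d+1)(Ld+Ln+D+1)$ unknowns $c_{e,b}$, and they satisfy
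\[
\sum_{e,b}c_{e,b}\,h^b\,y^{eh}=Y(M_0+h)-\varepsilon(M_0+h)\qquad(0\le h<R).
\]
The numbers $y^e$ are distinct and nonzero. So the sequences $h\mapsto h^by^{eh}$ form a basis of the solutions of the linear recurrence with characteristic polynomial $\prod_e(X-y^e)^{d+1}$. This recurrence has order $R$, so the matrix of our system is invertible.

The matrix does not depend on $M_0$, and its inverse can be computed in polynomial time. Hence the entries of the inverse have absolute value at most $2^{t}$, where $t$ is polynomial in the input size and independent of $M_0$. Solving the system with $\varepsilon$ replaced by $0$ gives each $c_{e,b}$ with error at most $R\,2^{t}\theta^{-M_0}$. Now
\[
P_e(0)=y^{-eM_0}\sum_{b=0}^d c_{e,b}(-M_0)^b ,
\]
and $\nm{y^{-eM_0}}\le1$ for $e\ge0$. So we obtain each coefficient in Eq.~\eqref{eq:coeff} with error at most $(d+1)M_0^dR\,2^{t}\theta^{-M_0}$.

By the definition of $P$, each coefficient is an integer polynomial in $Q$ and $y$ that meets the hypothesis of Lemma~\ref{lem:round} for a polynomially bounded $b$. A polynomially bounded $M_0$ makes the error small enough for that lemma, which then gives the coefficients exactly.
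\end{proof}

Over a finite field, the powers of one element run through all nonzero shifts. This lets us apply a different polynomial at each position. Call a polynomial \emph{split} if it is given as a product of nonzero polynomials over $\bbK$ of degree at most one.

\begin{lemma}\label{lem:chain}
Given split polynomials $f_1,\ldots,f_n$ and a number $b$ in unary such that $S(f_1,\ldots,f_n)$ is an integer in $[0,2^b]$, one can compute this integer in polynomial time with the oracle.
\end{lemma}

\begin{proof}
Since $y\ne1$, we can rescale the linear factors and find $c,\beta_1,\ldots,\beta_m\in\bbK$ and $i_1\le\cdots\le i_m$ such that $S(f_1,\ldots,f_n)=c\,\Lambda(0)$, where
\[
\Lambda(X)=\sum_\pi\omega(\pi)\prod_{w=1}^m\Big(Q+(y-1)\,s_{i_w}(\pi)+\beta_w+X\Big).
\]
Call a prime $p$ \emph{good} if $p>2m$ and $p$ divides no denominator of a coordinate of $Q,y,c,\beta_1,\ldots,\beta_m$. Only polynomially many primes are not good. So the first $b+1$ good primes are polynomially bounded, and their product exceeds $2^b$. By the Chinese remainder theorem, it suffices to compute $c\,\Lambda(0)$ modulo each of them.

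Fix such a prime $p$. An irreducible factor modulo $p$ of the minimal polynomial of $\vartheta$ defines a finite field $\bbF$ of size at most $p^{[\bbK:\mathbb{Q}]}$. It also defines a ring homomorphism onto $\bbF$ from the elements of $\bbK$ whose coordinates have denominators prime to $p$. We use the same names for elements and their images. The field has polynomial size, so we can construct it and find a generator $u$ of $\bbF^\times$ by exhaustive search.

Since $|\bbF|>2m$, there are at least $m+1$ elements $\eta\in\bbF$ with $\beta_w+\eta\ne0$ for all $w$. For each such $\eta$, choose $1\le j_1\le\cdots\le j_m\le m|\bbF|$ with $u^{j_w}=\beta_w+\eta$. Lemma~\ref{lem:shift} gives a polynomial $P$ with $P(u)=\Lambda(\eta)$ in $\bbF$. As $\Lambda$ has degree at most $m$, interpolation yields $\Lambda(0)$ in $\bbF$. The image of $c\,\Lambda(0)$ is the required residue.
\end{proof}

Next, we describe what chain sums can express. We group the partitions by their words of ranks. For a word $\bar w=w_1\cdots w_\ell$, define
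\[
\val(\bar w)=\sum_{i=1}^\ell y^{w_i},\qquad
\nu_0(\bar w)=Q-|\bar w|_0,\qquad
\nu_r(\bar w)=|\bar w|_{r-1}-|\bar w|_r\quad(r\ge1).
\]
A partition with rank word $\bar w$ has $|\bar w|_0$ blocks, and $\nu_r(\bar w)$ of them have size $r$. So there are $\nu_r(\bar w)$ ways to append an element of rank $r\ge1$. Appending an element of rank $0$ opens a new block and multiplies the weight by $\nu_0(\bar w)$. Thus the total weight of the partitions with rank word $\bar r=r_1\cdots r_n$ is
\begin{equation}\label{eq:word}
W(\bar r)=\prod_{i=1}^n\nu_{r_i}(r_1\cdots r_{i-1})\;y^{r_i}.
\end{equation}
This also holds when no partition has rank word $\bar r$, since the first impossible letter contributes the factor $0$.

A \emph{stage} consists of two words of the same length $g\ge2$ and the same value, called its \emph{branches}, each with a nonzero coefficient in $\bbK$. A \emph{program} is an initial word followed by a sequence of stages. A \emph{run} selects one branch of each stage. It spells a word $\bar r$, and it contributes $W(\bar r)$ times the coefficients of the selected branches. The \emph{total} of the program is the sum over all runs.

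A polynomial $f_i$ sees the current state but not how it was reached. We therefore have to prevent a word from changing branch in the middle of a stage. Let $A_i$ and $B_i$ be the values of the prefixes of length $i$ of the two branches. The stage is \emph{separated} if
\begin{itemize}
\item $A_i\ne B_i$ for $0<i<g$, and
\item neither $A_{i+1}-B_i$ nor $B_{i+1}-A_i$ is a power of $y$, for $0<i<g-1$.
\end{itemize}

\begin{lemma}\label{lem:program}
Consider a program whose stages are separated, whose runs have length $n$, and whose letters are less than $n$. One can compute in polynomial time split polynomials $f_1,\ldots,f_n$ whose chain sum is the total of the program.
\end{lemma}

\begin{proof}
Let $V_i$ be the set of values of the prefixes of length $i$ of the runs. The two branches of a stage have the same value. So $V_i$ has two elements when position $i$ is strictly inside a stage, and one element otherwise. In particular, $V_0=\{0\}$. Let
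\[
V_i'=\{\zeta+y^r:\ \zeta\in V_{i-1},\ 0\le r<n\}\setminus V_i .
\]
Let $f_i$ be $\prod_{\zeta\in V_i'}(X-\zeta)$ times a polynomial of degree at most one. We choose this last factor so that $f_i=1$ on $V_i$, except at the first position of a stage. There, $f_i$ takes the coefficients of the two branches on the two corresponding elements of $V_i$.

All ranks are less than $n$. By induction on $i$, a rank word with a nonzero contribution to the chain sum has its $i$-th state in $V_i$ for every $i$. Each letter is determined by the difference of two consecutive states, because the powers of $y$ are distinct. Since the stages are separated, the word follows a single branch through each stage. So it is spelled by a run, and this run is unique. Conversely, for the word of a run, the values of $f_1,\ldots,f_n$ multiply to the product of the selected coefficients.
\end{proof}

Any stage of bounded length can be made separated by adding two large letters. We prove this in the appendix.

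\begin{lemma}\label{lem:pad}
For every $g_0\ge2$ there is an integer $c_0\ge2$ with the following property. Let $\bar a$ and $\bar b$ be the branches of a stage of length at most $g_0$ whose letters are at most $h$. Put $z=h+c_0$ and $z'=h+2c_0$. Then the stage with branches $z'z\,\bar a$ and $\bar b\,z'z$ is separated.
\end{lemma}

We can now encode a graph. A Boolean variable is a choice between two words that have the same value but different letters, and such words exist because $y$ is algebraic. Its index is the range from which these letters are taken.

\begin{lemma}\label{lem:is}
Given a graph $H$, one can compute in polynomial time a program as in Lemma~\ref{lem:program} and a nonzero $\gamma\in\bbK$ such that the total of the program is $\gamma\cdot\IS(H)$.
\end{lemma}

\begin{proof}
Let $\rho(X)=\sum_{j=0}^{\Delta}\rho_jX^j$ be $X-1$ times the minimal polynomial of $y$, scaled to have integer coefficients. Then $\rho(1)=\rho(y)=0$, and $\rho_0\ne0$ since $y\ne0$. For $h\in\bbN$, let $\bar a_0(h)$ and $\bar a_1(h)$ be the nondecreasing words in which the letter $h+j$ occurs $\max(-\rho_j,0)$ and $\max(\rho_j,0)$ times, respectively. They are different words with the same length $g$ and the same value. As the powers of $y$ are distinct, $g\ge2$.

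Let $H$ have vertex set $[t]$, and put $h_v=v(\Delta+3)$. The program has one stage for each vertex, followed by one stage for each edge.
\begin{itemize}
\item The stage of a vertex $v$ has the branches $\bar a_0(h_v)$ and $\bar a_1(h_v)$. We write $\sigma_v\in\{0,1\}$ for the selected branch.
\item The stage of an edge $uv$ has the branches
\[
(h_u,\ h_v,\ h_u-1,\ h_v-1)\qquad\text{and}\qquad(h_u-1,\ h_v-1,\ h_u,\ h_v).
\]
\end{itemize}
We pad every stage as in Lemma~\ref{lem:pad}, with $g_0=\max(g,4)$ and $h=h_t+\Delta$. The coefficients are chosen below. Let $K$ be one more than the sum of the lengths of the padded stages. The initial word is
\[
0^{Kz'}\ 1^{K(z'-1)}\ \cdots\ (z'-1)^{K},
\]
where exponents denote repetition. All letters of the program are less than the length of a run.

We evaluate the runs by Eq.~\eqref{eq:word}. The initial word contributes $(Q)_{Kz'}$ times a positive integer and a power of $y$. This is nonzero because $q$ is not a positive integer. After the initial word, $\nu_r=K$ for $1\le r\le z'$. By the choice of $K$, these numbers stay positive in every run.

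The factor of a letter $r\geq1$ depends only on the numbers of earlier letters $r-1$ and $r$. The letters used in the stages fall into the groups $\{h_v-1,\ldots,h_v+\Delta\}$ for $v\in[t]$, $\{z\}$ and $\{z'\}$. Any two groups have an unused letter between them, so the groups do not influence one another. The letters $z$ and $z'$ occur once in every stage, and hence contribute the same nonzero factor to all runs.

\smallskip\noindent\emph{Vertex stages.}
The other letters of the stage of $v$ contribute a nonzero factor $p_v(\sigma_v)$ that depends only on $v$ and $\sigma_v$. After this stage we have $\nu_{h_v}=N_{\sigma_v}$, where
\[
N_0=K-\max(-\rho_0,0)\qquad\text{and}\qquad N_1=K-\max(\rho_0,0).
\]
These are distinct positive integers.

\smallskip\noindent\emph{Edge stages.}
The two branches of the stage of $uv$ contain the same letters. So the selection does not affect any later factor, and the powers of $y$ agree. Both branches leave $\nu_{h_u}$ and $\nu_{h_v}$ unchanged. The letters $h_u-1$ and $h_v-1$ contribute nonzero factors that depend only on the numbers of earlier edge stages at $u$ and $v$.

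The letters $h_u$ and $h_v$ contribute $N_{\sigma_u}N_{\sigma_v}$ in the first branch and $(N_{\sigma_u}+1)(N_{\sigma_v}+1)$ in the second. We give the branches the coefficients $(N_1+1)^2$ and $-N_1^2$. Up to a nonzero factor that does not depend on $\sigma$, the sum over the two branches is then
\[
\phi(\sigma_u,\sigma_v)=\alpha_{\sigma_u}\alpha_{\sigma_v}-\beta_{\sigma_u}\beta_{\sigma_v},
\qquad\text{where}\quad \alpha_i=(N_1+1)N_i,\quad \beta_i=N_1(N_i+1).
\]
We have $\alpha_1=\beta_1$ and $\alpha_0-\beta_0=N_0-N_1$. Therefore
\[
\phi(1,1)=0,\qquad
\phi(0,1)=\phi(1,0)=\alpha_1(N_0-N_1),\qquad
\phi(0,0)=(\alpha_0+\beta_0)(N_0-N_1).
\]
With $\lambda=\alpha_1/(\alpha_0+\beta_0)\ne0$, this says that
\[
\phi(\sigma_u,\sigma_v)=\phi(0,0)\,\lambda^{\sigma_u+\sigma_v}\,(1-\sigma_u\sigma_v),\qquad \phi(0,0)\neq0 .
\]

Finally, we give branch $i$ of the stage of $v$ the coefficient $p_v(i)^{-1}\lambda^{-i\deg(v)}$. The total of the program becomes
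\[
\gamma\sum_{\sigma\in\{0,1\}^t}\ \prod_{uv\in E(H)}(1-\sigma_u\sigma_v)=\gamma\cdot\IS(H),
\]
where $\gamma$ is the product of the nonzero factors that do not depend on $\sigma$. Each number in the construction is an explicit product of polynomially many factors of polynomial size.
\end{proof}

Apply Lemma~\ref{lem:program} to the program of Lemma~\ref{lem:is}, and divide $f_1$ by $\gamma$. The resulting chain sum is $\IS(H)$, an integer in $[0,2^{|V(H)|}]$. Lemma~\ref{lem:chain} computes it, which proves the following theorem.

\begin{theorem}\label{thm:hard}
Let $x$ and $y$ be algebraic numbers. Suppose that $y$ is neither zero nor a root of unity, and that $(x-1)(y-1)$ is not a positive integer. Then computing $T(G;x,y)$ is $\shp$-hard on connected threshold graphs.
\end{theorem}

\section{Reliability and First-order Model Counting}

We now specialise Theorem~\ref{thm:hard}. For a connected graph, $T(G;1,2)$ counts the connected spanning subgraphs and $T(G;0,2)$ counts the strongly connected orientations. If each edge fails independently with probability $f$, then the graph stays connected with probability
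$(1-f)^{|V|-1}f^{|E|-|V|+1}\,T(G;1,1/f)$. See \citet{Wel93} for these identities. At the three points, $q$ equals $0$, $-1$ and $0$, and $y>1$.

\begin{corollary}\label{cor:rel}
On threshold graphs, counting connected spanning subgraphs and counting strongly connected orientations are $\shp$-complete. All-terminal reliability is $\shp$-hard on threshold graphs for every fixed rational $f\in(0,1)$. The same holds for cographs, split graphs, interval graphs and permutation graphs.
\end{corollary}

In first-order model counting, the two-variable fragment stays tractable in the domain size when one adds a connectivity axiom \citep{KKWW24} or a linear order \citep{TK23}. Consider the two-variable sentence
\[
\Psi\ :=\ \forall u\,\forall v\ \ R(u,v)\to\big(R(v,u)\ \land\ u\ne v\ \land\ (u<v\to D(v))\big).
\]
Let the domain be $[n]$ with its natural order, and let $D\subseteq[n]$ be given as evidence. The relations $R$ that satisfy $\Psi$ are the spanning subgraphs of the threshold graph in which the elements of $D$ are added as dominating vertices and the others as isolated vertices. Every threshold graph arises in this way, so Corollary~\ref{cor:rel} gives the following.

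\begin{corollary}
Given $n$ in unary and $D\subseteq[n]$, it is $\shp$-complete to count the relations $R$ on $[n]$ that satisfy $\Psi$ and form a connected graph.
\end{corollary}

\section{Algorithms for Bounded Clique-Width}

In this section, we treat the points that Theorem~\ref{thm:hard} leaves out. We fix $k$ and a $k$-decomposition of a connected graph $G=(V,E)$ with $n$ vertices. The classes of a node $X$ are $X^1,\ldots,X^k$, some of which may be empty. Each algorithm fills one table per node, from the leaves to the root. The tables at the leaves are immediate, and all entries have polynomial bit size.

\paragraph{Counting colourings and partitions.}
The cases with $y\ne1$ reduce to computing $Z(G)$.

\begin{lemma}\label{lem:colour}
If $q$ is a positive integer, if $y=0$, or if $y\ne1$ is a root of unity, then $Z(G)$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
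Suppose that $q$ is a positive integer. The \emph{profile} of a map $X\to[q]$ records how many vertices of each class receive each colour. For each of the at most $(n+1)^{kq}$ profiles, we store the sum, over the maps with this profile, of $y$ raised to the number of monochromatic edges in $G[X]$. The profiles at the two children determine the profile at $X$ and the number of monochromatic edges between the children. So the table of $X$ is obtained by summing over pairs of profiles. The entries at the root add up to $qZ(G)$.

In the other two cases, let $\mathbb S$ be $\bbZ/m\bbZ$ if $y$ has order $m$, and the Boolean semiring if $y=0$. For $a\in\bbN$, the number $y^a$ depends only on the image of $a$ in $\mathbb S$. The \emph{type} of a block $B\subseteq X$ is the image of $(|B\cap X^1|,\ldots,|B\cap X^k|)$ in $\mathbb S^k$. The profile of a partition of $X$ records the number of blocks of each type. For each profile, we store the sum of $y^{e(\pi)}$ over the partitions $\pi$ with this profile.

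A partition of $X$ corresponds bijectively to a partition of each child together with a partial matching between their blocks. For two given profiles, we enumerate the matrices that record how many matched pairs there are for each pair of types. These matrices have constant dimensions, so there are polynomially many. The number of matchings with a given matrix is a ratio of factorials. The two profiles and the matrix determine the new profile and the factor contributed by the edges between the children. At the root, the profile determines $|\pi|$, and we apply Eq.~\eqref{eq:partition}.
\end{proof}

\paragraph{Counting forests.}
For $y=1$, let $\Phi(\lambda)=\sum_F\lambda^{\kappa(F)}$, where $F$ ranges over the acyclic subsets of $E$. Then $\Phi(\lambda)=\lambda\,T(G;\lambda+1,1)$, so it suffices to compute the polynomial $\Phi$. Recording the sizes of the trees would need tables of superpolynomial size. We avoid this with a signed formula, which is a form of the identity of \citet{CJSSS04}. Let $\mathcal L$ be the Laplacian matrix of $G$, and let $A[W]$ denote the principal submatrix of a matrix $A$ on $W$.

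\begin{lemma}\label{lem:forest}
We have
\[
\Phi(\lambda)=\sum_{\mu}(-\lambda)^{|\mu|}\det\big((\mathcal L+\lambda I)[V\setminus V(\mu)]\big),
\]
where $\mu$ ranges over the matchings of $G$, and $V(\mu)$ is the set of vertices covered by $\mu$.
\end{lemma}

\begin{proof}
By the matrix-tree theorem for principal minors \citep{Cha82}, $\det\mathcal L[V\setminus W]$ counts the spanning forests with exactly one vertex of $W$ in each tree. Expanding in $\lambda$, we see that $\det((\mathcal L+\lambda I)[V\setminus W])$ counts the rooted spanning forests whose roots include $W$, with weight $\lambda$ for each further root.

A tree has one more vertex than it has edges. So $\Phi(\lambda)$ counts the spanning forests in which each tree has either one marked vertex, of weight $\lambda$, or one marked edge, of weight $-\lambda$. The marked edges form a matching $\mu$. Delete them, and take their ends and the marked vertices as roots. This is a bijection onto the pairs consisting of a matching $\mu$ and a rooted spanning forest whose roots include $V(\mu)$.
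\end{proof}

\begin{lemma}\label{lem:forest-alg}
The polynomial $\Phi$ can be computed from the $k$-decomposition in time $n^{O(k)}$.
\end{lemma}

\begin{proof}
We work in the exterior algebra over $\mathbb Q[\lambda]$ with generators $\bar\psi_v,\psi_v$ for $v\in V$, and put $\tau_v=\bar\psi_v\psi_v$. Elements of even degree, such as $\tau_v$, are central. Let $\int_X$ denote the coefficient of $\prod_{v\in X}\tau_v$. The Leibniz formula for the determinant gives the standard identity
\[
\int_V\Big(\prod_{v\in W}\tau_v\Big)\exp\Big(\sum_{u,v}A_{uv}\bar\psi_u\psi_v\Big)=\det A[V\setminus W].
\]
With degrees taken in $G$, define
\[
\Omega_X=\exp\Big(\sum_{v\in X}(\deg(v)+\lambda)\,\tau_v
-\sum_{uv\in E(G[X])}\big(\bar\psi_u\psi_v+\bar\psi_v\psi_u+\lambda\tau_u\tau_v\big)\Big).
\]
Since $\tau_v^2=0$, we have $\exp(-\lambda\sum_{uv\in E}\tau_u\tau_v)=\sum_\mu(-\lambda)^{|\mu|}\prod_{v\in V(\mu)}\tau_v$. So Lemma~\ref{lem:forest} says that $\Phi=\int_V\Omega_V$.

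For a node $X$, let $a_i$, $b_i$ and $c_i$ be the sums of $\bar\psi_v$, $\psi_v$ and $\tau_v$, respectively, over $v\in X^i$. Then $a_i^2=b_i^2=c_i^{n+1}=0$. The table of $X$ stores $\int_X\Omega_X\,\mathfrak m$ for each of the $4^k(n+1)^k$ ordered monomials $\mathfrak m$ in these elements that respect these bounds on the exponents.

Let $X$ have children $Y$ and $Y'$, whose sums we now denote by $a_i,b_i,c_i$ and $a'_j,b'_j,c'_j$. Then
\[
\Omega_X=\Omega_Y\,\Omega_{Y'}\exp\Big(-\sum_{(i,j)}\big(a_ib'_j+a'_jb_i+\lambda c_ic'_j\big)\Big),
\]
where $(i,j)$ ranges over the pairs of classes that are completely joined. Each class of $X$ is a union of classes of $Y$ and $Y'$. So a monomial $\mathfrak m$ of $X$ is also a polynomial in these $6k$ elements.

We expand the product of $\mathfrak m$ and the exponential as a linear combination of at most $16^k(n+1)^{2k}$ products $\mathfrak m_1\mathfrak m_2$, where $\mathfrak m_1$ is a monomial of $Y$ and $\mathfrak m_2$ is a monomial of $Y'$. This takes time $n^{O(k)}$. The elements $\Omega_Y$ and $\Omega_{Y'}$ are central and involve disjoint sets of generators, so
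\[
\int_X\Omega_Y\Omega_{Y'}\,\mathfrak m_1\mathfrak m_2
=\Big(\int_Y\Omega_Y\,\mathfrak m_1\Big)\Big(\int_{Y'}\Omega_{Y'}\,\mathfrak m_2\Big).
\]
Hence the tables of the children determine the table of $X$. The entry for $\mathfrak m=1$ at the root is $\Phi$.
\end{proof}

Lemmas~\ref{lem:colour} and~\ref{lem:forest-alg} give the tractable side of the dichotomy.

\begin{theorem}\label{thm:easy}
Let $x$ and $y$ be algebraic numbers such that $y=0$, or $y$ is a root of unity, or $(x-1)(y-1)$ is a positive integer. For every fixed $k$, the value $T(G;x,y)$ can be computed in polynomial time on graphs of clique-width at most $k$.
\end{theorem}

Theorems~\ref{thm:hard} and~\ref{thm:easy} cover all algebraic points. For rational points, they read as follows.

\begin{corollary}
Let $\mathcal G$ be a class of graphs of bounded clique-width that contains the threshold graphs, and let $x,y\in\mathbb Q$. Evaluating $T(G;x,y)$ on $\mathcal G$ takes polynomial time if $y\in\{-1,0,1\}$ or $(x-1)(y-1)\in\{1,2,3,\ldots\}$. Otherwise it is $\shp$-hard.
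\end{corollary}

\section{Concluding Remarks}

We showed that the Tutte polynomial is $\shp$-hard on graphs of bounded clique-width, which answers the question of \citet{GHN06}. The hard points are the same for threshold graphs as for any larger class of bounded clique-width. Each tractable case with $y\neq1$ has a visible reason in the reduction: either there are too few colours to build the initial word, or the powers of $y$ repeat.

Our reduction makes polynomially many oracle calls, whereas the poly-monious reductions of \citet{FCJST26} make a fixed number. It would be interesting to know whether a fixed number suffices here, as a step towards succinctly represented threshold graphs. The reduction also increases the size by a large polynomial, so it does not determine whether the exponent $2/3$ in the algorithm for cographs can be improved.

\begin{thebibliography}{99}

\bibitem[Andrzejak(1998)]{And98}
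A.~Andrzejak. An algorithm for the Tutte polynomials of graphs of bounded treewidth. \emph{Discrete Math.} 190, 1998.

\bibitem[Arenas et~al.(2026)]{ASS26}
M.~Arenas, M.~A. Schild, and B.~Subercaseaux. Hardness of counting orderings: Taking gadget amplification to the limit. arXiv:2606.29157, 2026.

\bibitem[Bannach et~al.(2025)]{BDGH25}
M.~Bannach, E.~D. Demaine, T.~Gomez, and M.~Hecher. \#P is sandwiched by one and two \#2DNF calls: Is subtraction stronger than we thought? In \emph{LICS}, 2025.

\bibitem[Bodlaender et~al.(2015)]{BCKN15}
H.~L. Bodlaender, M.~Cygan, S.~Kratsch, and J.~Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. \emph{Inf. Comput.} 243, 2015.

\bibitem[Brightwell and Winkler(1991)]{BW91}
G.~Brightwell and P.~Winkler. Counting linear extensions. \emph{Order} 8, 1991.

\bibitem[Caracciolo et~al.(2004)]{CJSSS04}
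S.~Caracciolo, J.~L. Jacobsen, H.~Saleur, A.~D. Sokal, and A.~Sportiello. Fermionic field theory for trees and forests. \emph{Phys. Rev. Lett.} 93, 080601, 2004.

\bibitem[Chaiken(1982)]{Cha82}
S.~Chaiken. A combinatorial proof of the all minors matrix tree theorem. \emph{SIAM J. Algebraic Discrete Methods} 3, 1982.

\bibitem[Courcelle and Olariu(2000)]{CO00}
B.~Courcelle and S.~Olariu. Upper bounds to the clique width of graphs. \emph{Discrete Appl. Math.} 101, 2000.

\bibitem[Fortuin and Kasteleyn(1972)]{FK72}
C.~M. Fortuin and P.~W. Kasteleyn. On the random-cluster model I. \emph{Physica} 57, 1972.

\bibitem[Fung et~al.(2026)]{FCJST26}
L.-H. Fung, C.~Cheng, J.-H.~R. Jiang, F.~Slivovsky, and T.~Tan. Model counting for dependency quantified Boolean formulas. In \emph{AAAI}, 2026. Extended version: arXiv:2511.07337.

\bibitem[Gim\'enez et~al.(2006)]{GHN06}
O.~Gim\'enez, P.~Hlin\v{e}n\'y, and M.~Noy. Computing the Tutte polynomial on graphs of bounded clique-width. \emph{SIAM J. Discrete Math.} 20, 2006.

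\bibitem[Jaeger et~al.(1990)]{JVW90}
F.~Jaeger, D.~L. Vertigan, and D.~J.~A. Welsh. On the computational complexity of the Jones and Tutte polynomials. \emph{Math. Proc. Cambridge Philos. Soc.} 108, 1990.

\bibitem[Kuang et~al.(2024)]{KKWW24}
Q.~Kuang, O.~Ku\v{z}elka, Y.~Wang, and Y.~Wang. Bridging weighted first order model counting and graph polynomials. Preprint, 2024.

\bibitem[Lenstra(1983)]{Len83}
H.~W. Lenstra, Jr. Integer programming with a fixed number of variables. \emph{Math. Oper. Res.} 8, 1983.

\bibitem[Liu and Meng(2026)]{LM26}
C.~Liu and B.~Meng. Hidden circuits and exact counting in ordered graphs. arXiv:2609.18132, 2026.

\bibitem[Mahadev and Peled(1995)]{MP95}
N.~V.~R. Mahadev and U.~N. Peled. \emph{Threshold Graphs and Related Topics}. North-Holland, 1995.

\bibitem[Makowsky et~al.(2006)]{MRAG06}
J.~A. Makowsky, U.~Rotics, I.~Averbouch, and B.~Godlin. Computing graph polynomials on graphs of bounded clique-width. In \emph{WG}, 2006.

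\bibitem[Noble(1998)]{Nob98}
S.~D. Noble. Evaluating the Tutte polynomial for graphs of bounded tree-width. \emph{Combin. Probab. Comput.} 7, 1998.

\bibitem[Oum and Seymour(2006)]{OS06}
S.~Oum and P.~Seymour. Approximating clique-width and branch-width. \emph{J. Combin. Theory Ser. B} 96, 2006.

\bibitem[Provan and Ball(1983)]{PB83}
J.~S. Provan and M.~O. Ball. The complexity of counting cuts and of computing the probability that a graph is connected. \emph{SIAM J. Comput.} 12, 1983.

\bibitem[T\'oth and Ku\v{z}elka(2023)]{TK23}
J.~T\'oth and O.~Ku\v{z}elka. Lifted inference with linear order axiom. In \emph{AAAI}, 2023.

\bibitem[Valiant(1979)]{Val79}
L.~G. Valiant. The complexity of enumeration and reliability problems. \emph{SIAM J. Comput.} 8, 1979.

\bibitem[Welsh(1993)]{Wel93}
D.~J.~A. Welsh. \emph{Complexity: Knots, Colourings and Counting}. Cambridge University Press, 1993.

\end{thebibliography}

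\appendix

\section{Proof of Lemma~\ref{lem:round}}

We have to recover $\alpha=F(Q,y)$ from $\tilde\alpha$. Let $\mathcal O$ be the ring of integers of $\bbK$. Fix a $\bbZ$-basis $e_1,\ldots,e_\ell$ of $\mathcal O$ and a positive integer $a$ with $aQ,ay\in\mathcal O$. Then $\beta=a^b\alpha$ lies in $\mathcal O$, and all its conjugates have modulus at most $2^{O(b)}$. So its coordinates in this basis lie in a box $[-R,R]^\ell$ with $R=2^{O(b)}$.

The difference of two distinct elements of the box has conjugates of modulus $O(R)$, and its norm is a nonzero integer of modulus $O(R^\ell)$. Hence its absolute value is at least $\eta=2^{-c'b}$ for a constant $c'$. For a complex embedding, this holds because the product of the conjugates has modulus at least $1$. For a prime ideal $\mathfrak p$, it holds because an element of $\mathfrak p^j$ has norm divisible by the $j$-th power of the norm of $\mathfrak p$.

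Put $\tilde\beta=a^b\tilde\alpha$, and choose $c$ so that $\nm{\beta-\tilde\beta}\le\eta/10$. Then $\beta$ is the only element of the box at distance less than $\eta/2$ from $\tilde\beta$. We find it by integer programming in a fixed number of variables, which takes polynomial time \citep{Len83}.

For a complex embedding, the real and imaginary parts of $\sum_i t_ie_i-\tilde\beta$ are affine forms in $t_1,\ldots,t_\ell$. We replace them by rational forms with error at most $\eta/20$ on the box, and require both to have modulus at most $\eta/5$. The coordinates of $\beta$ satisfy these inequalities, and every solution in the box is at distance at most $\sqrt2\,\eta/4<\eta/2$ from $\tilde\beta$.

For a prime ideal $\mathfrak p$, write $\tilde\beta=\beta'/a'$ with $\beta'\in\mathcal O$ and a positive integer $a'$. The condition $\nm{\sum_i t_ie_i-\tilde\beta}\le\eta/10$ says that $a'\sum_i t_ie_i-\beta'\in\mathfrak p^j$, for a computable and polynomially bounded $j$. After computing a $\bbZ$-basis of $\mathfrak p^j$, we can write this as linear equations in $\ell$ further integer variables. \qed

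\section{Proof of Lemma~\ref{lem:pad}}

We have to show that the stage with branches $z'z\,\bar a$ and $\bar b\,z'z$ is separated. Choose $\varepsilon>0$ with
\[
\theta^{-1}<1-\varepsilon,\qquad 1+\varepsilon<\theta,\qquad \varepsilon<\nm{2},
\]
and choose $c_0\ge2$ with $2g_0\,\theta^{-c_0}\le\varepsilon$. We use the following observation.

\begin{quote}
If $\nm{\xi}\le\varepsilon\theta^j$, then $\pm y^j+\xi\ne0$. Moreover, $\pm y^j+\xi$ is a power of $y$ only if the sign is $+$ and $\xi=0$.
\end{quote}

Indeed, the absolute value of $\pm y^j+\xi$ lies strictly between $\theta^{j-1}$ and $\theta^{j+1}$, so the only possible power is $y^j$. For the sign $-$, this would require $\xi=2y^j$, which is excluded by $\varepsilon<\nm{2}$.

Let $g$ be the length of $\bar a$ and $\bar b$. Below, $\xi$ stands for a signed sum of at most $2g$ powers $y^r$ with $r\le h$, which may change from one occurrence to the next. By the choice of $c_0$,
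\[
\nm{\xi}\le\varepsilon\theta^z\qquad\text{and}\qquad\nm{\pm y^z+\xi}\le2\theta^z\le\varepsilon\theta^{z'}.
\]
The padded branches have length $g+2$, and their prefix values are
\[
A_1=y^{z'},\qquad A_i=y^{z'}+y^z+\xi\ \ (i\ge2),\qquad
B_i=\xi\ \ (i\le g),\qquad B_{g+1}=y^{z'}+\xi .
\]
We apply the observation three times.
\begin{itemize}
\item For $1\le i\le g$, the difference $A_i-B_i$ is $y^{z'}$ plus a term of absolute value at most $\varepsilon\theta^{z'}$. For $i=g+1$, it is $y^z+\xi$. So it is never zero.
\item For $1\le i\le g$, we have $A_{i+1}-B_i=y^{z'}+(y^z+\xi)$. Since $y^z+\xi\ne0$, this is not a power of $y$.
\item For $1\le i<g$, the difference $B_{i+1}-A_i$ is $-y^{z'}$ plus a term of absolute value at most $\varepsilon\theta^{z'}$. For $i=g$, it is $-y^z+\xi$, because $g\ge2$. In neither case is it a power of $y$.
\end{itemize}
These are exactly the conditions for a stage of length $g+2$ to be separated. \qed

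\end{document}
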